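# Differential Reduction of Series-Parallel Feynman Diagrams with Arbitrary Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a differential reduction with a minimal basis for all series-parallel vacuum and propagator diagrams, at any number of loops and for general indices. The basis consists of derivatives with respect to the squared mass of one line, and its size follows from two product rules. Both results remain valid for equal or vanishing masses and on singular surfaces. The rules come from a formula that counts the master integrals of an arbitrary diagram with an arbitrary two-point insertion. A $q$-loop bubble diagram serves as an example.

## 1 Introduction

A scalar Feynman diagram $\Gamma$ with $N$ lines and Euclidean propagators $(k_e^2+u_e)^{-\nu_e}$, where $u_e=m_e^2$, is a Mellin transform [1]:

$$
I(\nu,d)\propto\int_{\mathbb R_+^N}G^{-d/2}\prod_e x_e^{\nu_e-1}dx_e,\qquad G=U+F. \tag{1}
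$$

Here $U$ and $F$ are the Symanzik polynomials, and the omitted factor is a ratio of gamma functions of $\nu$ and $d$. A **differential reduction** expresses the shifted integrals $I(\nu+l,d+2j)$, with $l\in\mathbb Z^N$ and $j\in\mathbb Z$, through $I$ and finitely many of its derivatives. Integrals with numerators are combinations of such shifts [2].

Bytev, Kalmykov, Kniehl, Ward and Yost [3] obtained such reductions from hypergeometric representations and applied them to a family of $q$-loop bubbles. Their reduction needs a separate limit when arguments coincide or lie on a singular surface. They proposed to take it order by order in the $\varepsilon$-expansion, which was available for special parameters. On the evidence of further examples, Ref. [4] proposed that the size of the differential basis equals the number of nontrivial master integrals.

In this paper the masses and momenta are arbitrary complex numbers, while $\nu$ and $d$ are independent variables. Put $K=\mathbb C(\nu,d)$ and $\theta_e=x_e\,\partial/\partial x_e$. The integrands modulo integration by parts form the $K$-vector space

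$$
\mathcal V=K\otimes_{\mathbb C[\nu,d]}\mathbb C[d,x^{\pm1},G^{-1}]\,G^{-d/2},
$$

where $\nu_e$ acts as $-\theta_e$. For Euclidean kinematics, $\mathcal V$ is exactly the span of the shifted integrals [5]. It is known [5, 6] that its dimension, the number of master integrals, is a signed Euler characteristic:

$$
\dim_K\mathcal V=\mathfrak C(\Gamma):=(-1)^N\chi\{x\in(\mathbb C^*)^N: G\neq0\}. \tag{2}
$$

For generic $\nu$, this is also the number of solutions of $\theta_e\log G=\nu_e$ in the same set [7].

Closed values of $\mathfrak C$ are known for sunrise diagrams with generic masses [5, 8] and for massless wheels [5]. Degenerations of one-loop and sunrise diagrams are studied in Ref. [9]. Other counts, their drops on singular surfaces, and minimal differential equations are generally computed one diagram at a time [1, 10]. Recursions for lines in series or in parallel exist for massless lines [5] and for the hypersurface $U=0$ [11].

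We treat all series-parallel diagrams with all masses. A *network* is a connected graph with two distinct terminal vertices. It is *series-parallel* if it is built from single lines by joining networks in series or in parallel. It becomes a propagator diagram when a momentum $p$, with $p^2=s$, flows between the terminals. The parallel compositions at $s=0$ give all 2-connected vacuum graphs with no $K_4$ minor [12], among them the bubbles of Ref. [3].

For every such parallel composition, every line $e$ and every value of the masses and of $s$, we prove that

$$
I(\nu+l,d+2j)=\sum_{k=0}^{\mathfrak C-1}c_k(\nu,d)\,\frac{\partial^kI(\nu,d)}{\partial u_e^k} \tag{3}
$$

with unique rational coefficients, and we determine $\mathfrak C$ explicitly. This establishes the general-index version of the proposal of Ref. [4] for these diagrams. It also shows that no limiting procedure is needed to obtain a basis on a singular surface. Among 2-connected vacuum graphs, the series-parallel ones are the only graphs with this property. We do not determine the additional relations that appear at integer indices.

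Section 2 gives the insertion formula, and section 3 derives the product rules. Section 4 proves Eq. (3). Section 5 contains the example, and section 6 describes the singular surfaces.

## 2 Insertion of a two-point subdiagram

In this section the diagrams need not be series-parallel. We integrate constructible functions with respect to $\chi$, using additivity and Fubini's theorem [13]. All $x_e$ range over $\mathbb C^*$, so a set invariant under the scaling $x\to\tau x$ has $\chi=0$. The symbol $[\cdots]$ is 1 if the enclosed condition holds and 0 otherwise.

The set $\{U=0,\ F\ne0\}$ is invariant under scaling. Hence

$$
\mathfrak C(\Gamma)=(-1)^N\chi\{U\neq0,\ U+F\neq0\}. \tag{4}
$$

We use (4) for degenerate graphs as well. It gives 1 for a single vertex. It gives 0 when $U=0$, that is, for a disconnected graph or after contraction of a tadpole line.

Suppose that $U=U_1U_2$ and $F/U=W_1+W_2$, with $W_i=F_i/U_i$ and two disjoint sets of variables. Then

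$$
\mathfrak C(\Gamma)=\mathfrak C(\Gamma_1)\,\mathfrak C(\Gamma_2). \tag{5}
$$

Indeed, by scaling, $\chi\{U_2\ne0,\ W_2\ne c\}=(-1)^{N_2}\mathfrak C(\Gamma_2)[c\neq0]$. Take $c=-1-W_1$ and integrate over the first set of variables.

For a network $H$, let $U_H$ be its first Symanzik polynomial, and let $V_H$ be that of $H$ with its terminals identified. Put $R_H=V_H/U_H$ and $M_H=\sum_e u_ex_e$. The propagator diagram has $F=U_H(M_H+sR_H)$. Denote its count by $\mathfrak C_H(s)$, and the generic value of this count by $r_H$. Let $b_H$ be the count of the vacuum diagram obtained by identifying the terminals. Define

$$
\begin{gathered}
\delta_H(u)=r_H-\mathfrak C_H(-u),\qquad \Delta_H=\sum_{u\ne0}\delta_H(u),\qquad a_H=\mathfrak C_H(0),\\
\alpha_H=a_H-\Delta_H,\qquad \beta_H=b_H-\Delta_H .
\end{gathered}
$$

Thus $\delta_H(u)$ is the number of master integrals lost at $s=-u$. It vanishes for all but finitely many $u$.

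**Theorem 1.** *Let $\Gamma$ be any diagram, with any kinematics, and let $e$ be one of its lines. Write $\Gamma_u$ for the diagram with $u_e=u$. Let $\Gamma[H]$ be obtained by replacing $e$ with a network $H$, with no external momentum at the inner vertices of $H$. Then*

$$
\mathfrak C(\Gamma[H])=\sum_{u}\delta_H(u)\,\mathfrak C(\Gamma_u)+\alpha_H\,\mathfrak C(\Gamma/e)+\beta_H\,\mathfrak C(\Gamma\setminus e). \tag{6}
$$

This is an analogue, for counting, of the dispersive treatment of self-energy insertions [14]. The subdiagram acts as a finite sum of single lines with threshold masses, a contracted line and a deleted line.

*Proof.* Write $U_\Gamma=x_eU'+U''$ and $F_\Gamma=x_eF'+F''+u_ex_eU_\Gamma$. The pairs $(U',F')$ and $(U'',F'')$ belong to $\Gamma\setminus e$ and $\Gamma/e$. Sorting spanning forests by whether they connect the terminals inside $H$ gives

$$
U_{\Gamma[H]}=V_HU'+U_HU'',\qquad F_{\Gamma[H]}=V_HF'+U_HF''+M_HU_{\Gamma[H]}.
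$$

Points with $U_H=V_H=0$ therefore do not contribute to (4). At all other points, the variables of $H$ enter only through $R=R_H\in\mathbb P^1$ and $M=M_H$. Taking $\chi$ over the other $N-1$ variables, set

$$
\varphi(R,M)=(-1)^{N-1}\chi\{RU'+U''\neq0,\ \ (1+M)(RU'+U'')+RF'+F''\ne0\}.
$$

At $R=\infty$ only the coefficients of $R$ are retained. By (4),

$$
\varphi(0,0)=\mathfrak C(\Gamma/e),\qquad \varphi(\infty,0)=\mathfrak C(\Gamma\setminus e),\qquad \int_{R\in\mathbb C^*}\varphi(R,uR)\,d\chi=-\mathfrak C(\Gamma_u).
$$

When the first condition in $\varphi$ holds, the second excludes exactly one value of $M$. Hence

$$
\int_{M\in\mathbb C}\varphi(R,M)\,d\chi=0\ \text{ for every }R,\qquad \int_{u\in\mathbb C}\mathfrak C(\Gamma_u)\,d\chi=0. \tag{7}
$$

Let $H$ have $n$ lines. Let $f(R,M)$ be $(-1)^{n-1}$ times the Euler characteristic of the fibre of $(R_H,M_H)$ over $(R,M)$. Then $\mathfrak C(\Gamma[H])=-\int f\varphi\,d\chi$. Scaling shows that

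$$
f(R,M)=h(M/R)\ \text{ for } R\in\mathbb C^*,\qquad f(0,M)=g_0[M\ne0],\qquad f(\infty,M)=g_\infty[M\ne0],
$$

where the function $h$ and the integers $g_0,g_\infty$ depend only on $H$. Using the first identity in (7), we obtain

$$
\mathfrak C(\Gamma[H])=\int_{u\in\mathbb C}h(u)\,\mathfrak C(\Gamma_u)\,d\chi+g_0\,\mathfrak C(\Gamma/e)+g_\infty\,\mathfrak C(\Gamma\setminus e).
$$

By the second identity, we may subtract from $h$ its generic value. The result $\tilde h$ has finite support, and the integral becomes a sum.

It remains to identify the coefficients. Let $\Gamma$ be a single line carrying the momentum $p$. Its count is $\iota_u(s):=[s+u\ne0]$, so $\mathfrak C_H(s)=g_0+\sum_u\tilde h(u)\iota_u(s)$. This gives $\tilde h=\delta_H$ and, at $s=0$, $g_0=\alpha_H$. Next let $\Gamma$ be a tadpole, whose count is $[u\ne0]$. Then $b_H=\Delta_H+g_\infty$, so $g_\infty=\beta_H$. ∎

The last step also shows that

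$$
\mathfrak C_H(s)=\alpha_H+\sum_u\delta_H(u)\,\iota_u(s). \tag{8}
$$

## 3 Networks in series and in parallel

Collect the thresholds of $H$ in the formal sum

$$
P_H(T)=\delta_H(0)+\beta_H+\sum_{u\ne0}\delta_H(u)\left(T^{\sqrt u}+T^{-\sqrt u}\right),
$$

where $T^\mu T^{\mu'}=T^{\mu+\mu'}$. Eq. (8) gives

$$
r_H=P_H(1)+\alpha_H-b_H. \tag{9}
$$

The data $(\mathfrak C_H(\cdot),\beta_H)$ and $(P_H,\alpha_H,b_H)$ determine each other through the definitions and (8). A single line of mass $m$ has $\alpha=\beta=0$ and $b=[m\ne0]$. Its sum is $P=T^m+T^{-m}$ if $m\neq0$, and $P=1$ if $m=0$.

**Theorem 2.** *Let $H_1,H_2$ be any networks, with any masses. Their compositions satisfy*

$$
\begin{aligned}
&\text{in series:}&&\mathfrak C_H(s)=\mathfrak C_1(s)\,\mathfrak C_2(s),\qquad \beta=\beta_1a_2+a_1\beta_2;\\
&\text{in parallel:}&&P=P_1P_2,\qquad b=b_1b_2,\qquad \alpha=\alpha_1b_2+b_1\alpha_2 .
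\end{aligned}
$$

Starting from single lines, these rules give the count of every series-parallel diagram at every kinematic point.

*Proof.* The rules for $\mathfrak C_H(s)$ in series and for $b$ in parallel are instances of (5).

Let $B(u,v)$ be the count of the one-loop propagator with squared masses $u=m^2$ and $v=m'^2$, as a function of $s$. Put $z=x_1/x_2$. By (4) and scaling,

$$
B(u,v)=-\chi\{z\neq0,-1:\ uz^2+(u+v+s)z+v\neq0\}.
$$

The quadratic takes the value $-s$ at $z=-1$, and its discriminant is $(s+(m+m')^2)(s+(m-m')^2)$. Counting its roots gives, for $u,v\ne0$,

$$
B(u,v)=\iota_{(m+m')^2}+\iota_{(m-m')^2}+\iota_0,\qquad B(u,0)=\iota_u+\iota_0,\qquad B(0,0)=\iota_0 .
$$

Apply Theorem 1 to each of the two lines in turn, and use (8). For the parallel composition $H$ this gives

$$
\mathfrak C_H=\sum_{u,v}\delta_1(u)\delta_2(v)B(u,v)+\sum_u\big(\beta_2\delta_1(u)+\beta_1\delta_2(u)\big)\iota_u+\alpha_1b_2+b_1\alpha_2. \tag{10}
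$$

The functions $1$ and $\iota_u$ are linearly independent, so we may compare coefficients with (8). The constant term gives the rule for $\alpha$. For $\mu\ne0$, the coefficient of $\iota_{\mu^2}$ in (10) is the coefficient of $T^\mu$ in $P_1P_2$.

To prove $P=P_1P_2$, it now suffices to compare the values at $T=1$. Put $S_i=\sum_u\delta_i(u)=r_i-\alpha_i$, so that $P_i(1)=S_i+b_i$. The generic value of $B(u,v)$ is $1+[u\ne0]+[v\neq0]$. Hence (10) gives $r-\alpha=S_1S_2+b_1S_2+S_1b_2$. By (9), $P(1)=(S_1+b_1)(S_2+b_2)$, as required.

Finally, identifying the terminals of the series composition gives the parallel composition at $s=0$. At that point $B(u,v)=[u\ne0]+[v\ne0]-[u=v\ne0]$, and (10) becomes

$$
b_{\rm series}=r_1\Delta_2+r_2\Delta_1-\sum_{u\ne0}\delta_1(u)\delta_2(u)+\beta_1a_2+a_1\beta_2. \tag{11}
$$

For the series composition, $\delta=r_1\delta_2+r_2\delta_1-\delta_1\delta_2$. The first three terms of (11) are therefore its $\Delta$, and the rule for $\beta$ follows. ∎

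## 4 Differential reduction of series-parallel diagrams

Mass derivatives raise indices: $\partial_{u_e}I=-\nu_eI(\nu+1_e)$. We take this formula as the definition when the derivative is not an ordinary one, as on a massless line.

**Theorem 3.** *Let $H$ be a series-parallel network with arbitrary complex masses.*

*(a) If $H$ is a parallel composition, $s$ is any complex number and $e$ is any line, then the derivatives $\partial_{u_e}^kI$ with $0\le k<\mathfrak C_H(s)$ form a basis of $\mathcal V$.*

*(b) If $s$ is a variable, then the derivatives $\partial_s^kI$ with $0\le k<r_H$ form a basis over $K(s)$. In particular, the minimal differential equation in $s$ has order exactly $r_H$.*

A general series-parallel network is a chain of single lines and networks as in (a). Its integral is the product of theirs, and by (5) the products of their bases form a basis.

### 4.1 Passage to rational functions

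Put $\lambda_f=\theta_f\log G$. The following criterion is a form of a result of Matsubara-Heo and Telen [6]. We include its short proof.

**Lemma 1.** *If $w\in\mathbb C[x^{\pm1},G^{-1}]$ satisfies $\mathbb C(x)=\mathbb C(\lambda,w)$, then the elements $w^kG^{-d/2}$ with $0\le k<\mathfrak C$ form a basis of $\mathcal V$.*

*Proof.* We may assume $\mathfrak C>0$. By the count of solutions quoted after (2), the $\lambda_f$ are algebraically independent and $w$ has degree $\mathfrak C$ over $\mathbb C(\lambda)$.

A linear dependence in $\mathcal V$ gives polynomials $c_k$, not all zero, with

$$
\sum_{k<\mathfrak C} c_k(-\theta,d)\,w^kG^{-d/2}=0.
$$

Let $D$ be their largest total degree, and let $c_k^{(D)}$ be their parts of degree $D$. After division by $G^{-d/2}$, the coefficient of $(d/2)^D$ is $\sum_kc_k^{(D)}(\lambda,2)\,w^k=0$. This contradicts the degree of $w$. The elements are therefore independent, and by (2) they span $\mathcal V$. ∎

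For (a) we take $w=x_e$. For (b) we take $w=V_H/G$, which is what $\partial_s$ inserts. In that case the ground field is the algebraic closure of $\mathbb C(s)$. Lemma 1 applies to it by the Lefschetz principle, with the generic count $r_H$.

Now pass to the new variables $x/(1+F/U)$, which we again call $x$. This change is birational. By homogeneity it gives

$$
\lambda_f=\theta_f(\log U+M+sR), \tag{12}
$$

and it turns $V_H/G$ into $R$. The old and new $x_e$ differ by the factor $1+L-\sum_f\lambda_f$, where $L$ is the number of loops. Theorem 3 therefore follows from the two statements

$$
\text{(A)}\quad\mathbb C(x)=\mathbb C(\lambda,x_e),\qquad\qquad\text{(B)}\quad\mathbb C(x,s)=\mathbb C(\lambda,s,R),
$$

under the hypotheses of (a) and (b) respectively.

### 4.2 Decomposition of the network

Put $y=sR^2-R$. Since $V=UR$, Eq. (12) is equivalent to

$$
\lambda_f=\theta_f(\log V+M-y/R), \tag{13}
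$$

where $y$ is held fixed under $\theta_f$. This is the counterpart of the position-space representation used for sunrise diagrams [15].

In series, $U=U_1U_2$ and $R=R_1+R_2$, so (12) separates. In parallel, $V=V_1V_2$ and $1/R=1/R_1+1/R_2$, so (13) separates.

Fix a construction of $H$ by successive compositions of two parts. To each network $J$ occurring in it, assign rational functions $s_J$ and $y_J=s_JR_J^2-R_J$ as follows. Start with $s_H=s$. The two parts of a series composition inherit its $s_J$, and the two parts of a parallel composition inherit its $y_J$. For a line $f$ of $J$, the function $\lambda_f$ is then given by (12) for $J$, with $s$ replaced by $s_J$.

When $J$ has parts $J_1,J_2$, we write

$$
(t,Z)=(s_J,R_J)\ \text{ in series},\qquad (t,Z)=(y_J,1/R_J)\ \text{ in parallel}.
$$

Define $Z_1,Z_2$ for the parts in the same way. Then $t$ is common to all three networks and $Z=Z_1+Z_2$. For each of the three, the pair $(t,Z)$ generates the same field as the pair $(s,R)$.

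**Lemma 2.** *Let $H$ and $e$ be as in Theorem 3(a). Let $t$ be $y_H$, or one of $s_J,y_J$ with $J\ne H$. Then $t$ and the $\lambda_f$ with $f\ne e$ are algebraically independent.*

*Proof.* Up to constant factors in these functions, the substitution $x\to\tau x$ is equivalent to multiplying $s$ and all $u_f$ by $\tau$. Their Jacobian minors are polynomial in $\tau$. It is therefore enough to prove that the differentials are independent at $x=(1,\dots,1)$ when $s$ and all masses vanish.

In that case $\lambda_f=\theta_f\log U$. The matrix $\theta_g\lambda_f$ is the covariance matrix of the indicator vector of a uniformly chosen spanning tree. Its kernel consists of the weightings of the lines for which all spanning trees have the same weight. Since $H$ is 2-connected, any two lines lie on a common cycle, so some two spanning trees differ by exchanging them. The kernel is thus spanned by $(1,\dots,1)$, and the $d\lambda_f$ with $f\ne e$ are independent.

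The $\lambda_f$ are homogeneous of degree 0, whereas $t$ is homogeneous of degree $\pm1$. So it remains only to show that $t\ne0$. Put $\gamma_J=1-s_JR_J=-y_J/R_J$. Then $\gamma_H=1$, and the parts of $J$ satisfy

$$
\gamma_i=\gamma_J\,R_J/R_i\ \text{ in parallel},\qquad 1-\gamma_i=(1-\gamma_J)\,R_i/R_J\ \text{ in series}.
$$

Both ratios lie strictly between 0 and 1. As $H$ is a parallel composition, $0<\gamma_J<1$ for every $J\ne H$. Hence $t\neq0$. ∎

**Lemma 3.** *Let $K_0$ be a field of characteristic zero, and let the tuples $\xi,\eta$ be jointly algebraically independent over it. Let $X$ be algebraic over $K_0(\xi)$, and $Y$ algebraic over $K_0(\eta)$. If $K_0$ is algebraically closed in $K_0(\eta,Y)$, then $Y\in K_0(\xi,\eta,X+Y)$.*

*Proof.* Let $\sigma$ be an automorphism of the algebraic closure that fixes $K_0(\xi,\eta,X+Y)$. Then $c=\sigma Y-Y=X-\sigma X$ is algebraic over both $K_0(\xi)$ and $K_0(\eta)$, and hence over $K_0$.

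By the last hypothesis, the minimal polynomial $Q(z)$ of $Y$ over $K_0(\eta)$ remains irreducible over $\overline{K_0}(\eta)$. The polynomial $Q(z+c)$ also has the root $Y$, so it equals $Q(z)$. Comparing subleading coefficients gives $c=0$. Thus every such $\sigma$ fixes $Y$. ∎

### 4.3 Proof of the reduction

*Proof of (B).* We first show that $(\lambda,s)$ and $(\lambda,y)$ are both transcendence bases of $\mathbb C(x,s)$, for any series-parallel network $J$. Put an extra line $e$ in parallel with $J$, at zero momentum. Then $s_J=1/(R_J+x_e)$ can replace $x_e$ as an independent variable, and Lemma 2 gives the claim.

We now use induction on the number of lines. For one line, $R=x$ and (B) is clear. If $J$ has parts $J_1,J_2$, put $K_0=\mathbb C(t)$. By induction,

$$
K_0(x^{(i)})=K_0(\lambda^{(i)},Z_i),
$$

where the superscript selects the lines of $J_i$. This field is finite over $K_0(\lambda^{(i)})$ and purely transcendental over $K_0$. Lemma 3 shows that $K_0(\lambda,Z_1+Z_2)$ contains $Z_2$. It then contains $Z_1$, and hence all $x_f$.

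*Proof of (A).* Put $E=\mathbb C(\lambda,x_e)$. We show, in order of increasing $J$ containing $e$, that $E$ contains $s_J$ and all variables of $J$. For the line $e$ itself this follows from $\lambda_e=(u_e+s_e)x_e$.

Suppose that $J$ has parts $J_1\ni e$ and $J_2$, and that the claim holds for $J_1$. Then $t$ and $Z_1$ lie in $E$. Put $K_0=\mathbb C(t)$, and let $O$ be the set of lines outside $J$. By Lemma 2, the functions $t$, $\lambda^{O}$ and $\lambda^{(2)}$ are algebraically independent. This has two consequences.

First, $t$, $Z$ and $\lambda^O$ are, by construction, rational functions of the $|O|+1$ quantities $x^O$ and $R_J$. Therefore $Z$ is algebraic over $K_0(\lambda^O)$.

Second, $t$ and $x^{(2)}$ are algebraically independent, since the field they generate contains $t$ and $\lambda^{(2)}$. So (B) applies to $J_2$ and gives $K_0(x^{(2)})=K_0(\lambda^{(2)},Z_2)$.

Apply Lemma 3 with $X=Z$ and $Y=-Z_2$. Since $X+Y=Z_1$, we obtain $Z_2\in E$. Hence $E$ contains $x^{(2)}$ and $s_J$. Taking $J=H$ proves (A), and completes the proof of Theorem 3. ∎

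### 4.4 Graphs that are not series-parallel

**Proposition 4.** *Every 2-connected vacuum graph with a $K_4$ minor has a line $e$ with the following property. If $e$ is the only massive line, then $\mathfrak C\ge3$, although all derivatives $\partial_{u_e}^kI$ are proportional to $I$.*

*Proof.* The proportionality follows from dimensional analysis.

Removing one line from $K_4$ leaves the two-loop kite. When massless, the kite has $\mathfrak C_H(s)=3$ for $s\neq0$ [5], and $a_H=b_H=0$. Theorem 1 therefore gives $\mathfrak C=3$ for $K_4$ with one massive line.

Next we use the standard deformation argument for critical points. Let $f$ be a massless line of a 2-connected graph, so that $G=x_fG'+G''$ with $G',G''\ne0$. For generic indices, the solutions counted by $\mathfrak C(\Gamma/f)$ are simple and satisfy $G'\ne0$. Since $\theta_f\log G=x_fG'/G$, the implicit function theorem extends each of them to a solution for $\Gamma$ with small $\nu_f\neq 0$. Hence $\mathfrak C(\Gamma)\ge\mathfrak C(\Gamma/f)$. Replacing $x_f$ by $1/x_f$ gives $\mathfrak C(\Gamma)\ge\mathfrak C(\Gamma\setminus f)$.

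The given graph arises from a subdivision of $K_4$ by successively attaching paths. Undo each attachment by contracting all but one line of the path and deleting the last, and then contract the subdivision to $K_4$. Every intermediate graph is 2-connected. Choose for $e$ a line that survives. ∎

## 5 Example of a $q$-loop reduction

Consider first a bundle of parallel lines, $n$ of them massive and any number massless. Theorem 2 gives

$$
P=\prod_{i=1}^n\left(T^{m_i}+T^{-m_i}\right),\qquad \alpha=0,\qquad r=2^n-b,\qquad a=\Delta,
$$

where $b=0$ if a massless line is present and $b=1$ otherwise. For $\mu\ne0$, the number $\delta(\mu^2)$ counts the choices of signs with $\sum_i\pm m_i=\mu$. The case $b=1$ recovers the sunrise count of Ref. [5].

Now join any number of bundles in a ring. The series rule gives the count of this vacuum diagram for all masses:

$$
\mathfrak C=\sum_{u\ne0}\Big\{\prod_jr_j-\prod_j\big(r_j-\delta_j(u)\big)\Big\}+\sum_j(b_j-\Delta_j)\prod_{i\ne j}\Delta_i . \tag{14}
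$$

As a check, bundles of 2, 2 and 1 lines with generic masses give $21-4=17$. This agrees with the three-loop vacuum basis of Ref. [16]. For this diagram that basis contains one five-line integral, four four-line integrals, four products of a two-loop integral with a tadpole, and eight products of three tadpoles.

The bubble $B^q_{112200}$ of Ref. [3] is a ring of three bundles. The first has two lines of mass $m_1$. The second has two lines of mass $m_2$ and $k$ massless lines. The third has $\ell$ massless lines, so that $q=k+\ell+2$. For $k,\ell\ge1$ and $m_1m_2\neq0$,

$$
(r_1,r_2,r_3)=(3,4,1),\qquad(\Delta_1,\Delta_2,\Delta_3)=(1,1,0),\qquad\delta_1(4m_1^2)=\delta_2(4m_2^2)=1 .
$$

For $m_1^2\ne m_2^2$, Eq. (14) gives $\mathfrak C=4+3=7$ at every loop order. This matches the order of the ${}_7F_6$ functions found in Ref. [3]. By Theorem 3, a minimal basis consists of the diagram with $0,1,\dots,6$ dots on any one line.

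If $k=0$, or if the third bundle is contracted, the count is 6. For $k,\ell\ge1$ and four generic masses in place of the two pairs, it is $2\cdot4+2\cdot3=14$.

At integer indices these numbers are upper bounds, provided the integrals are regular there. To see this, restrict a relation among any $\mathfrak C+1$ integrals to a general line through the integer point, and cancel the common zero of its coefficients. Further relations can occur at such points, as the four-term bases of Ref. [3] show.

## 6 Reduction at a singular surface

Eq. (11) is the count of the vacuum diagram obtained by joining any two networks at their terminals. It shows what happens when a nonzero threshold $u$ of one half meets a threshold of the other, with the remaining data unchanged. Exactly $\delta_1(u)\,\delta_2(u)$ master integrals are lost.

For $B^q_{112200}$ this occurs at $m_1=m_2$, the singular point $z=1$ of Ref. [3]. There Eq. (14) gives

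$$
\mathfrak C=12-2\cdot3=6\qquad(k,\ell\geq1),
$$

and 5 in the two reduced cases above. Theorem 3(a) holds at this point. Every shifted equal-mass bubble with $k,\ell\ge1$ is therefore a unique combination of the six integrals with $0,\dots,5$ dots on one chosen line. The statement is exact in $d$ and holds for every $q$.

The product rules also locate the surfaces on which the count can change.

**Corollary 5.** *For a series-parallel network, $\mathfrak C_H(s)$ depends only on which of the linear forms*

$$
\epsilon_0\sqrt{-s}+\sum_e\epsilon_em_e,\qquad \epsilon_0,\epsilon_e\in\{0,\pm1\},
$$

*vanish.*

*Proof.* We claim that $\delta_H$ is an integer combination of indicator functions of points $(\sum_e\epsilon_em_e)^2$, and that its coefficients, together with $\alpha_H$ and $\beta_H$, depend only on the vanishing pattern. This is true for a single line. The parallel rule (10) and the series rule require only the tests $u=0$, $v=0$ and $u=v$ for points $u,v$ of the two parts. These points involve disjoint sets of lines, so each test is decided by the vanishing of the listed forms. The claim follows by induction, and (8) completes the proof. ∎

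The surfaces that occur need not correspond to cuts. Take two one-loop propagators in series, with generic masses. Theorem 2 gives

$$
r=9,\qquad a=4,\qquad \Delta=12,\qquad \alpha=-8,\qquad \beta=-4,\qquad b=8 .
$$

Hence $P(1)=25$, and the constant term of $P$ is 1. Now add a line of mass $m$ in parallel. The resulting three-loop diagram has $50-8-8=34$ master integrals, and exactly 33 at $s=-m^2$, although no cut passes through that line alone. In both cases Theorem 3 supplies a basis of derivatives with respect to the squared mass of any one line.

## References

[1] R.N. Lee, A.A. Pomeransky, JHEP **11** (2013) 165.

[2] A.I. Davydychev, Phys. Lett. **B263** (1991) 107; O.V. Tarasov, Phys. Rev. **D54** (1996) 6479.

[3] V.V. Bytev, M.Yu. Kalmykov, B.A. Kniehl, B.F.L. Ward, S.A. Yost, arXiv:0902.1352.

[4] V.V. Bytev, M.Yu. Kalmykov, B.A. Kniehl, Nucl. Phys. **B836** (2010) 129 [arXiv:0904.0214].

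[5] T. Bitoun, C. Bogner, R.P. Klausen, E. Panzer, Lett. Math. Phys. **109** (2019) 497 [arXiv:1712.09215]. Eq. (2) rests on F. Loeser, C. Sabbah, C. R. Acad. Sci. Paris Sér. I **312** (1991) 735; **315** (1992) 1263.

[6] S.-J. Matsubara-Heo, S. Telen, *Twisted cohomology and likelihood ideals*, arXiv:2301.13579, Theorem 1.2.

[7] J. Huh, Compos. Math. **149** (2013) 1245, Theorem 1.

[8] M.Yu. Kalmykov, B.A. Kniehl, JHEP **07** (2017) 031 [arXiv:1612.06637].

[9] C. Fevola, S. Mizera, S. Telen, arXiv:2311.16219; S.-J. Matsubara-Heo, arXiv:2505.13163.

[10] S. Telen, M. Wiesmann, arXiv:2407.18176; V. Chestnov, G. Crisanti, M. Giroux, arXiv:2606.29612; L. de la Cruz, P. Vanhove, arXiv:2401.09908.

[11] P. Aluffi, M. Marcolli, arXiv:0907.3225; P. Aluffi, M. Marcolli, W. Qaisar, arXiv:2007.08565.

[12] R.J. Duffin, J. Math. Anal. Appl. **10** (1965) 303.

[13] O.Ya. Viro, Lecture Notes in Math. **1346** (1988) 127.

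[14] S. Bauberger, F.A. Berends, M. Böhm, M. Buza, Nucl. Phys. **B434** (1995) 383.

[15] S. Groote, J.G. Körner, A.A. Pivovarov, Annals Phys. **322** (2007) 2374.

[16] S.P. Martin, D.G. Robertson, Phys. Rev. **D95** (2017) 016008; S.P. Martin, arXiv:2211.16539.
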